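# Short proofs of the spectral gap and of the Hölder spectrum of generalised Takagi functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaerisch and Sumi proved a spectral gap for random iteration of expanding maps of the line, and computed the Hölder spectrum of the associated generalised Takagi functions. We give short proofs of both theorems from textbook facts. The spectral gap reduces to one integral estimate. The regularity of the generalised Takagi functions reduces to one polynomial identity. The proofs also give the sharp exponent for the spectral gap with no separation hypothesis. Under the open set condition, they show that all non-trivial generalised Takagi functions have the same Hölder exponent at every point.

## 1. Results

### Setting

We use the setting of [JS1]. Let $s\ge1$, and let $f_1,\dots,f_{s+1}$ be $C^{1+\epsilon}$ diffeomorphisms of $\mathbb R$ with $f_i'\ge\lambda>1$ and no common fixed point. Give $\overline{\mathbb R}=[-\infty,\infty]$ a compatible metric $d$ that is bi-Lipschitz equivalent to the Euclidean metric on compact subsets of $\mathbb R$. Put $f_i(\pm\infty)=\pm\infty$. Assume that, for some $\theta<1$, each $f_i$ is $\theta$-Lipschitz for $d$ on a neighbourhood of $+\infty$ and on a neighbourhood of $-\infty$.

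The *open set condition* (OSC) holds if there is a non-empty bounded open interval $O$ such that the sets $f_i^{-1}(O)$ are disjoint subsets of $O$. The stronger *separating condition* asks that their closures be disjoint too.

Let $\Delta=\{p\in(0,1)^s:\sum_{i\le s}p_i<1\}$, and always write $p_{s+1}=1-\sum_{i\le s}p_i$. Let $\Sigma=\{1,\dots,s+1\}^{\mathbb N}$, with shift $\sigma$ and Bernoulli measure $\mathbb P_p$. Define
$$M_ph=\sum_{i=1}^{s+1}p_i\,h\circ f_i,\qquad T_p(x)=\mathbb P_p\{\omega:f_{\omega_n}\circ\dots\circ f_{\omega_1}(x)\to+\infty\}.$$
Let $\mathcal C^\alpha$ be the Banach space of complex $\alpha$-Hölder functions on $(\overline{\mathbb R},d)$. Let $J$ be the Julia set, consisting of the points near which the semigroup generated by the $f_i$ is not equicontinuous.

Put $\pi(\omega)=\lim_n f_{\omega_1}^{-1}\circ\dots\circ f_{\omega_n}^{-1}(0)$, and define two Hölder functions on $\Sigma$:
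$$\varphi(\omega)=-\log f_{\omega_1}'(\pi\omega),\qquad \psi(\omega)=\log p_{\omega_1}.$$
With $S_n$ denoting Birkhoff sums, let
$$\alpha_-=\inf_\omega\liminf_n\frac{S_n\psi(\omega)}{S_n\varphi(\omega)},\qquad \alpha_+=\sup_\omega\limsup_n\frac{S_n\psi(\omega)}{S_n\varphi(\omega)}.$$

**Theorem A.** *Let $p\in\Delta$.*

1. *$T_p\in\mathcal C^\gamma$ for some $\gamma>0$. Under the OSC one can take $\gamma=\alpha_-$.*
2. *Suppose $T_p\in\mathcal C^\gamma$ and $0<\alpha<\gamma$. For all $u$ in a neighbourhood of $p$, the operator $M_u$ has a spectral gap on $\mathcal C^\alpha$: its spectrum consists of the eigenvalue $1$ and a subset of a disc $\{|z|\le\rho\}$ with $\rho<1$. For $h\in\mathcal C^\alpha$,*
$$M_u^nh\to h(-\infty)+(h(\infty)-h(-\infty))T_u$$
*exponentially fast in $\mathcal C^\alpha$. The map $u\mapsto T_u\in\mathcal C^\alpha$ is real-analytic in this neighbourhood.*

We may therefore define $C_{\mathbf n}=\partial_u^{\mathbf n}T_u|_{u=p}$ for $\mathbf n\in\mathbb N_0^s$. A *non-trivial generalised Takagi function* is a finite sum $C=\sum c_{\mathbf n}C_{\mathbf n}$ with real coefficients that are not all zero. Put
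$$\operatorname{Hol}(C,x)=\sup\Big\{\alpha>0:\limsup_{y\to x}\frac{|C(y)-C(x)|}{|y-x|^\alpha}<\infty\Big\},\qquad E_\alpha=\{x\in J:\operatorname{Hol}(C,x)=\alpha\}.$$
Let $P$ be topological pressure. Define $t(\beta)$ by $P(t(\beta)\varphi+\beta\psi)=0$, and let
$$G(\alpha)=\inf_{\beta\in\mathbb R}\big(t(\beta)+\beta\alpha\big)=-t^*(-\alpha),$$
where $t^*$ is the Legendre transform of $t$.

**Theorem B.** *Assume the OSC, and let $C$ be a non-trivial generalised Takagi function.*

1. *$\operatorname{Hol}(C,x)=\operatorname{Hol}(T_p,x)$ for every $x\in\mathbb R$.*
2. *If $\alpha\in[\alpha_-,\alpha_+]$, then $E_\alpha\ne\varnothing$ and $\dim_HE_\alpha=G(\alpha)$. Otherwise $E_\alpha=\varnothing$.*
3. *$G$ is continuous and concave on $[\alpha_-,\alpha_+]$. If $\alpha_-<\alpha_+$, then on $(\alpha_-,\alpha_+)$ it is real-analytic and positive, with $G''<0$.*
4. *$\sup\{\alpha:C\in\mathcal C^\alpha\}=\alpha_-$.*

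### Previous work

Hata and Yamaguti [HY] identified the Takagi function, up to a constant factor, as a parameter derivative of Lebesgue's singular function. Higher derivatives were studied in [SS, AK]. Sumi [S1, S2] interpreted such functions through random dynamics and proved a spectral gap for random rational maps.

The best previous results in the present setting are Theorems 1.1, 1.3 and 1.4 of Jaerisch and Sumi [JS1]. They prove A(1) and B(2)–(4). They prove the conclusion of A(2) for some $\alpha>0$, and for every $\alpha<\alpha_-$ under the separating condition. I know of no other proof in this generality.

The case $C=T_p$ has been studied further. Allaart [A] treated self-similar measures, and [JS3] treats Gibbs measures using the covering construction of [JS1]. Allaart and Jaerisch [AJ] compare two definitions of the Hölder exponent for distribution functions of Gibbs measures.

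### What is new

The main contribution is the simpler proof.

- **Spectral gap.** The proof in [JS1] uses kernel Julia sets, Lyubich's theorem on almost periodic operators, two separate Doeblin–Fortet inequalities, the Ionescu-Tulcea–Marinescu theorem and perturbation theory. We use the single estimate (7) and an explicit formula for $T_u$.
- **Parameter derivatives.** To exclude cancellation in $\sum c_{\mathbf n}C_{\mathbf n}$, [JS1] uses an infinite matrix cocycle, growth estimates along special words, and a Vandermonde and compactness argument from [JS2]. We use the identity (10), which gives a uniform bound on every cylinder.
- **Dimension.** The proof in [JS1] quotes the multifractal formalism for Birkhoff quotients and treats the two halves of the spectrum differently. One half needs a case analysis of adjacent cylinders. We use one counting argument for the whole upper bound and quote no multifractal theorem.

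Two statements are also stronger than in [JS1]. Theorem A(2) needs no separation, and its threshold is sharp (Remark 3). In particular it reaches $\alpha_-$ under the OSC alone. Theorem B(1) was obtained in [JS1] under the separating condition.

### Textbook facts used

We use basic functional analysis, the Birkhoff and Shannon–McMillan–Breiman theorems, and the following facts. The last four items are needed only in Section 5.

- **(F1)** A Hölder function $\phi$ on $\Sigma$ has an ergodic invariant probability measure $\nu_\phi$ with $\operatorname{ent}(\nu_\phi)+\int\phi\,d\nu_\phi=P(\phi)$, where $\operatorname{ent}$ is entropy. The mass $\nu_\phi[\omega_1\dots\omega_n]$ is within a constant factor of $e^{S_n\phi(\omega)-nP(\phi)}$ [B, Ch. 1].
- **(F2)** $P$ is real-analytic on finite-dimensional spaces of Hölder functions. Its derivative at $\phi$ in the direction $\chi$ is $\int\chi\,d\nu_\phi$. Its second derivative in that direction is non-negative, and vanishes only if $\chi-\int\chi\,d\nu_\phi=\xi-\xi\circ\sigma$ for a continuous $\xi$ [PP, Ch. 4].
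- **(F3)** Entropy is weak* upper semicontinuous on the invariant probability measures of $\Sigma$. The entropy of a measure is the average of the entropies of its ergodic components [W, Ch. 8].
- **(F4)** If a probability measure $m$ on $\mathbb R$ satisfies $\lim_{r\to0}\log m(B(x,r))/\log r=\delta$ almost everywhere, then every set of full measure has Hausdorff dimension at least $\delta$ [F, Ch. 4].

## 2. Cylinders and the stationary measure

We write $X\lesssim Y$ if $X\le cY$ with $c$ independent of the words, points, radii and iterates involved, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Balls $B(x,r)$ are closed and Euclidean. We will use that a locally Hölder map on a compact metric space is Hölder.

Each $f_i$ has exactly one real fixed point. Let $a<b$ be the smallest and largest of these, and let $I=[a,b]$. The contraction $g_i=f_i^{-1}$ moves every point towards its fixed point, so it maps every compact interval $K\supset I$ into itself. For a word $w$ of length $|w|=n$, let $[w]\subset\Sigma$ be its cylinder and put
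$$g_w=g_{w_1}\circ\dots\circ g_{w_n},\qquad f_w=g_w^{-1},\qquad I_w=g_w(I),\qquad p_w=p_{w_1}\cdots p_{w_n}.$$
Write $\omega|n=\omega_1\dots\omega_n$. We have $\pi(w\omega)=g_w(\pi\omega)$ and $\pi[w]\subset I_w$. So the measure $\mu_p=\pi_*\mathbb P_p$ is carried by $I$ and satisfies
$$\mu_p(E)=\sum_{|w|=n}p_w\,\mu_p(f_wE).\tag{1}$$

The point $f_{\omega|n}(\pi\omega)$ stays in $I$, and $f_{\omega|n}'\ge\lambda^n$. Hence $f_{\omega|n}(x)$ tends to $+\infty$ if $x>\pi\omega$ and to $-\infty$ if $x<\pi\omega$, uniformly when $|x-\pi\omega|$ is bounded below. This gives the known descriptions
$$J=\pi(\Sigma),\qquad T_p(x)=\mu_p((-\infty,x)).\tag{2}$$

For a fixed compact interval $K\supset I$ we have the usual distortion estimate
$$g_w'(x)\asymp|g_wK|\asymp|I_w|\asymp e^{S_n\varphi(\omega)}\qquad(x\in K,\ |w|=n,\ \omega\in[w]).\tag{3}$$
To see this, expand $\log g_w'(x)$ by the chain rule. Its $j$-th term varies by $O(\lambda^{-\epsilon(n-j)})$ as $x$ ranges over $K$, and at $x=\pi\sigma^n\omega$ the sum equals $S_n\varphi(\omega)$. Now apply the mean value theorem.

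For the periodic sequence $\omega=www\dots$, the ratios defining $\alpha_\pm$ converge to $\log p_w/S_{|w|}\varphi(\omega)$. This number therefore lies in $[\alpha_-,\alpha_+]$, and (3) gives
$$|I_w|^{\alpha_+}\lesssim p_w\lesssim|I_w|^{\alpha_-}.\tag{4}$$

For $0<r<|I|$, let $W(r)$ be the set of words with $|I_w|\le r$ that have no proper prefix with this property. Their cylinders partition $\Sigma$. By (3), they satisfy $|I_w|\asymp r$ and $|w|\lesssim1+|\log r|$. Put
$$W(x,r)=\{w\in W(r):I_w\cap B(x,r)\ne\varnothing\}.$$

Suppose the OSC holds. The closed set $\overline O$ is invariant under every $g_i$, so it contains their fixed points, and hence $(a,b)\subset O$. Thus $I_v$ and $I_w$ have disjoint interiors unless one word is a prefix of the other. Comparing lengths gives
$$\#W(x,r)\lesssim1\qquad\text{under the OSC}.\tag{5}$$

**Lemma 1.** *There is $\gamma>0$ such that*
$$\mu_p(B(x,r))\lesssim r^\gamma\qquad(x\in\mathbb R,\ r>0).\tag{6}$$
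*Under the OSC one can take $\gamma=\alpha_-$.*

*Proof.* We have $\mu_p(B(x,r))\le\sum_{w\in W(x,r)}p_w$ for $r<|I|$. So the second assertion follows from (4) and (5).

The first is a standard argument (compare [FL]). Choose $k$ with $\lambda^k>3$. Among the intervals $I_w$ with $|w|=k$, one contains $a$ and one contains $b$. These two are more than $r_0=|I|/3$ apart. An interval $E\subset I$ of length at most $r_0$ misses one of them, and the corresponding term of (1) vanishes.

Let $L>1$ bound $f_w'$ on $I$ for all $|w|=k$, and let $q=1-(\min_ip_i)^k$. Let $F(r)$ be the supremum of $\mu_p(E)$ over intervals of length at most $r$. We have shown that $F(r)\le qF(Lr)$ for $r\le r_0$. Hence $F(L^{-n}r_0)\le q^n$, which gives (6) with $\gamma=-\log q/\log L$. ∎

By (2), estimate (6) is equivalent to $T_p\in\mathcal C^\gamma$, so Theorem A(1) is proved. It also shows that $\mu_p$ has no atoms. It forces $\gamma\le1$, because $O(1/r)$ balls of radius $r$ cover $I$.

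## 3. The spectral gap

Assume (6) and fix $0<\alpha<\gamma$. The $f_i$ are locally Lipschitz on $\overline{\mathbb R}$, hence Lipschitz. So $M_u$ is bounded on $\mathcal C^\alpha$ and depends affinely on $u\in\mathbb C^s$. It preserves the values at $\pm\infty$, and therefore preserves the closed subspace
$$H_0=\{h\in\mathcal C^\alpha:h(-\infty)=h(\infty)=0\}.$$

**Proposition 2.** *The spectral radius of $M=M_p$ on $H_0$ is at most $\max(\theta^\alpha,\lambda^{\alpha-\gamma})<1$.*

*Proof.* Choose $K=[-R,R]\supset I$ so large that every $f_i$ is $\theta$-Lipschitz on $V^+=[R,\infty]$ and on $V^-=[-\infty,-R]$. Each $f_i$ maps $V^\pm$ into itself.

*Outside $K$.* Let $H^\pm$ be the Banach space of $\alpha$-Hölder functions on $(V^\pm,d)$ that vanish at $\pm\infty$, normed by the Hölder seminorm. Then $M$ acts on $H^\pm$ with norm at most $\theta^\alpha$.

The restriction map $H_0\to H^-\oplus H^+$ commutes with $M$. It is onto, since we can interpolate linearly across $K$. Its kernel $H_K$ consists of the $\alpha$-Hölder functions that vanish off the interior of $K$. This is a Banach space under the Euclidean Hölder seminorm $[\,\cdot\,]_\alpha$.

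*Inside $K$.* Let $h\in H_K$. The function $h\circ f_w$ vanishes off the interior of $g_wK$, and on $g_wK$ we have $f_w'\asymp|g_wK|^{-1}$ by (3). Hence $[h\circ f_w]_\alpha\lesssim|g_wK|^{-\alpha}[h]_\alpha$. Only words with $x\in g_wK$ or $y\in g_wK$ contribute to
$$M^nh(x)-M^nh(y)=\sum_{|w|=n}p_w\big(h(f_wx)-h(f_wy)\big).$$
So the norm of $M^n$ on $H_K$ is at most a constant times the supremum over $x$ of the left side of (7) below.

Put $r=\lambda^{-n}|K|$. If $|w|=n$, $x\in g_wK$ and $\omega\in[w]$, then $|x-\pi\omega|\le|g_wK|\le r$. Since $p_w=\mathbb P_p[w]$, splitting into dyadic annuli and using (6) gives
$$\sum_{|w|=n,\ x\in g_wK}p_w|g_wK|^{-\alpha}\le\int_{B(x,r)}\frac{d\mu_p(y)}{|x-y|^\alpha}\lesssim\sum_{j\ge0}(2^{-j}r)^{\gamma-\alpha}\lesssim\lambda^{n(\alpha-\gamma)}.\tag{7}$$
Thus $M$ has spectral radius at most $\lambda^{\alpha-\gamma}$ on $H_K$.

If $|z|>\max(\theta^\alpha,\lambda^{\alpha-\gamma})$, then $z-M$ is bijective on $H_K$ and on the quotient $H_0/H_K\cong H^-\oplus H^+$. It is therefore bijective on $H_0$. ∎

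*Proof of Theorem A(2).* Choose $k$ with $\|M_p^k|_{H_0}\|<1$. This inequality persists for all complex $u$ near $p$. Since $M_uT_p-T_p\in H_0$, the formula
$$\widetilde T_u=T_p+(1-M_u|_{H_0})^{-1}(M_uT_p-T_p)$$
defines a holomorphic $\mathcal C^\alpha$-valued function of $u$. It satisfies $M_u\widetilde T_u=\widetilde T_u$, $\widetilde T_u(-\infty)=0$ and $\widetilde T_u(\infty)=1$.

For real $u$ near $p$, the measure $\mu_u$ has no atoms by Lemma 1. So the random orbit of any $x$ tends to $\pm\infty$ almost surely. Dominated convergence gives
$$\widetilde T_u(x)=M_u^n\widetilde T_u(x)\to T_u(x).$$
Thus $T_u=\widetilde T_u$ is analytic in $u$. Finally,
$$\mathcal C^\alpha=\mathbb C1\oplus\mathbb CT_u\oplus H_0.$$
The operator $M_u$ is the identity on the first two summands and has spectral radius less than $1$ on the third. This gives the gap and the exponential convergence. ∎

**Remark 3 (sharpness).** Conversely, if $M_p$ has a spectral gap on $\mathcal C^\alpha$ with $0<\alpha\le1$, then $T_p\in\mathcal C^\alpha$. Take a Lipschitz $h$ with $h(-\infty)=0$ and $h(\infty)=1$. The integral $\frac1{2\pi i}\oint(z-M_p)^{-1}h\,dz$ over a small circle about $1$ lies in $\mathcal C^\alpha$. Computed in $\mathcal C^{\alpha'}\supset\mathcal C^\alpha$ for small $\alpha'$, it equals $T_p$, by the decomposition above. So the threshold for the spectral gap is always the global Hölder exponent of $T_p$.

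## 4. Oscillation of generalised Takagi functions

From now on assume the OSC. Fix a non-trivial $C=\sum c_{\mathbf n}C_{\mathbf n}$, and let $N$ be the largest order $|\mathbf n|=n_1+\dots+n_s$ with $c_{\mathbf n}\ne0$. For a smooth function $F$ of $u$, put
$$DF=\sum c_{\mathbf n}\,\partial^{\mathbf n}F(p),\qquad\text{so that}\qquad C(x)=D\big(T_u(x)\big).$$
By Theorem A, each $C_{\mathbf n}$ is bounded and continuous. By (2), it is constant on each component of $\overline{\mathbb R}\setminus J$. Write $\operatorname{osc}(C,E)=\sup_{x,y\in E}|C(x)-C(y)|$.

**Lemma 4.** *For all words $w$,*
$$p_w\lesssim\operatorname{osc}(C,I_w)\lesssim(1+|w|)^Np_w.$$

*Proof.* Let $a\le x<y\le b$. The open interval $(g_wx,g_wy)$ misses every other $I_v$ with $|v|=|w|$. So (1) and (2) give
$$T_u(g_wy)-T_u(g_wx)=u_w\big(T_u(y)-T_u(x)\big)\qquad(u\in\Delta).\tag{8}$$

*Upper bound.* The polynomial $u_w$ is a product of $|w|$ affine factors, whose partial derivatives lie in $\{0,\pm1\}$. Hence
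$$|\partial^{\mathbf k}u_w|\le(|w|/\min_ip_i)^{|\mathbf k|}\,p_w\qquad\text{at }u=p.$$
Apply $D$ to (8), and use the Leibniz rule and the boundedness of the $C_{\mathbf n}$.

*Lower bound.* Take $x=a$ and $y=b$ in (8), for a concatenated word $wv$. The right side is then $u_wu_v$. Since $I_{wv}\subset I_w$, applying $D$ gives
$$|D(u_wu_v)|=|C(g_{wv}b)-C(g_{wv}a)|\le\operatorname{osc}(C,I_w)\qquad\text{for every word }v.\tag{9}$$
Choose $\mathbf n$ with $|\mathbf n|=N$ and $c_{\mathbf n}\ne0$, and consider the polynomial $(u-p)^{\mathbf n}=\prod_{i\le s}(u_i-p_i)^{n_i}$. We have $u_w(u-p)^{\mathbf n}=p_w(u-p)^{\mathbf n}+O(|u-p|^{N+1})$. Since $D$ has order $N$,
$$D\big(u_w(u-p)^{\mathbf n}\big)=c_{\mathbf n}\,\mathbf n!\,p_w.\tag{10}$$
On the other hand, $(u-p)^{\mathbf n}$ is a linear combination of monomials $u_v$, the empty word included. The absolute values of the coefficients sum to at most $2^N$. So (9) and (10) give
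$$|c_{\mathbf n}|\,\mathbf n!\,p_w\le2^N\operatorname{osc}(C,I_w).\qquad∎$$

Let $m(x,r)=\max\{p_w:w\in W(x,r)\}$, with $\max\varnothing=0$. The intervals $I_w$ with $w\in W(x,r)$ cover $J\cap B(x,r)$ and lie in $B(x,2r)$. Their number is bounded, by (5). Since $C$ is continuous and is constant on the gaps of $J$, Lemma 4 gives
$$\operatorname{osc}(C,B(x,r))\lesssim(1+|\log r|)^Nm(x,r),\qquad m(x,r)\lesssim\operatorname{osc}(C,B(x,2r)).\tag{11}$$

The exponent $\operatorname{Hol}(C,x)$ is the supremum of those $\alpha$ for which $\operatorname{osc}(C,B(x,r))=O(r^\alpha)$ as $r\to0$. By monotonicity it suffices to test dyadic $r$. Therefore
$$\operatorname{Hol}(C,x)=\liminf_{k\to\infty}\frac{\log m(x,2^{-k})}{\log2^{-k}}\qquad(x\in J).\tag{12}$$
The right side does not depend on $C$, and off $J$ all the exponents are infinite. Since $T_p=C_{\mathbf 0}$, this proves **B(1)**.

By (4), $r^{\alpha_+}\lesssim m(x,r)\lesssim r^{\alpha_-}$ for $x\in J$. So (12) also shows that $E_\alpha=\varnothing$ for $\alpha\notin[\alpha_-,\alpha_+]$.

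## 5. The dimension spectrum

We follow the classical Gibbs measure method of multifractal analysis (see [Pa, PW, Sc]), and give all the steps. For an invariant probability measure $\nu$ on $\Sigma$, put
$$A(\nu)=\frac{\int\psi\,d\nu}{\int\varphi\,d\nu},\qquad\delta(\nu)=\frac{\operatorname{ent}(\nu)}{-\int\varphi\,d\nu}.$$
If $\nu$ is ergodic, then $A(\nu)\in[\alpha_-,\alpha_+]$ by Birkhoff's theorem. Let $\nu_\beta$ be the measure given by (F1) for $t(\beta)\varphi+\beta\psi$. By (F1) and (3),
$$\nu_\beta[w]\asymp|I_w|^{t(\beta)}p_w^\beta,\qquad\delta(\nu_\beta)=t(\beta)+\beta A(\nu_\beta).\tag{13}$$

### 5.1 The function $G$

By (F2) and the implicit function theorem, $t$ is real-analytic. Differentiating its defining equation twice gives $t'(\beta)=-A(\nu_\beta)$ and $t''(\beta)\ge0$. If $t''(\beta)=0$, then $\psi+t'(\beta)\varphi$ has bounded Birkhoff sums, which forces $\alpha_-=\alpha_+$. By convexity of $t$ and (13),
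$$G(\alpha)=t(\beta)+\beta\alpha=\delta(\nu_\beta)\qquad\text{when }\alpha=-t'(\beta)=A(\nu_\beta).\tag{14}$$

Cylinders have $\nu_\beta$-measure at most $1$, so $t(\beta)S_n\varphi+\beta S_n\psi$ is bounded above. Divide by $S_n\varphi\to-\infty$. We get $t(\beta)+\beta\alpha\ge0$ for every limit point $\alpha$ of any sequence $S_n\psi(\omega)/S_n\varphi(\omega)$, and hence for every $\alpha\in[\alpha_-,\alpha_+]$.

Thus $G\ge0$ on $[\alpha_-,\alpha_+]$. As a finite infimum of affine functions, $G$ is concave and upper semicontinuous on this interval, and so it is continuous there.

A differentiable function on $\mathbb R$ that is bounded below has derivatives arbitrarily close to $0$. Applied to $\beta\mapsto t(\beta)+\beta\alpha$, this shows that the values $-t'(\beta)=A(\nu_\beta)$ are dense in $[\alpha_-,\alpha_+]$.

If $\alpha_-<\alpha_+$, then $t''>0$, so $-t'$ is an analytic diffeomorphism from $\mathbb R$ onto $(\alpha_-,\alpha_+)$. By (14), $G$ is analytic there, with $G'(\alpha)=\beta$ and $G''(\alpha)=-1/t''(\beta)<0$. Being non-negative and strictly concave, it is positive on the open interval. This proves **B(3)**.

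### 5.2 Upper bound

Fix $\alpha\in[\alpha_-,\alpha_+]$, $\beta\in\mathbb R$ and $\eta>0$. Put $\kappa=t(\beta)+\beta\alpha+|\beta|\eta\ge0$. For small $r=2^{-k}$, consider the words $w\in W(r)$ with
$$r^{\alpha+\eta}\le p_w\le r^{\alpha-\eta}.$$
By (13), each has $\nu_\beta[w]\gtrsim r^\kappa$. Their cylinders are disjoint, so there are $O(r^{-\kappa})$ of them.

By (12), every $x\in E_\alpha$ lies within distance $2^{-k}$ of such an interval $I_w$ for infinitely many $k$. So, for each large $k_0$, the $2^{-k}$-neighbourhoods of these intervals with $k\ge k_0$ cover $E_\alpha$. The sum of the $(\kappa+\eta)$-th powers of their lengths is $O(\sum_{k\ge k_0}2^{-k\eta})$, which tends to $0$ as $k_0\to\infty$. Hence $\dim_HE_\alpha\le\kappa+\eta$. Let $\eta\to0$ and take the infimum over $\beta$ to get
$$\dim_HE_\alpha\le G(\alpha).$$

### 5.3 Lower bound

**Lemma 5.** *For each $\alpha\in[\alpha_-,\alpha_+]$ there is an ergodic $\nu$ with $A(\nu)=\alpha$ and $\delta(\nu)\ge G(\alpha)$.*

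*Proof.* For interior $\alpha$, use (14). If $\alpha$ is an endpoint, choose $\beta_k$ with $A(\nu_{\beta_k})\to\alpha$, and let $\bar\nu$ be a weak* limit point of $\nu_{\beta_k}$. Then $A(\bar\nu)=\alpha$. Also $\delta(\bar\nu)\ge G(\alpha)$, by (14), (F3) and the continuity of $G$.

Let $\nu$ range over the ergodic components of $\bar\nu$. The numbers $\int(\psi-\alpha\varphi)\,d\nu$ have average $0$. They cannot take both signs, because $\alpha$ is an endpoint. So $A(\nu)=\alpha$ for almost every $\nu$. By (F3), the numbers $\operatorname{ent}(\nu)+G(\alpha)\int\varphi\,d\nu$ have non-negative average. So $\delta(\nu)\ge G(\alpha)$ for a set of components of positive measure. ∎

**Lemma 6.** *If $\nu$ is ergodic, then $E_{A(\nu)}$ has full $\pi_*\nu$-measure and $\dim_HE_{A(\nu)}\ge\delta(\nu)$.*

*Proof.* Write $x=\pi\omega$ and $r_n=|I_{\omega|n}|$. We claim that for $\nu$-almost every $\omega$ there are $c>0$ and times $n_1<n_2<\cdots$, with $n_{k+1}/n_k\to1$, such that
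$$\pi^{-1}B(x,cr_n)\subset[\omega|n]\subset\pi^{-1}B(x,r_n)\qquad(n=n_k).\tag{15}$$
The second inclusion always holds. For the first, it suffices that $B(x,cr_n)$ miss every $I_v$ with $|v|=n$ and $v\ne\omega|n$.

Suppose $\pi_*\nu(Q)>0$ for some compact $Q\subset(a,b)$. Take the times $n$ at which $\pi\sigma^n\omega\in Q$. They have a positive limiting frequency by Birkhoff's theorem, so $n_{k+1}/n_k\to1$. At these times $x\in g_{\omega|n}(Q)$, so by (3) the ball $B(x,cr_n)$ lies in the interior of $I_{\omega|n}$ for a fixed small $c$. If there is no such $Q$, then $x\in\{a,b\}$ almost surely, and every $n$ works with $c=1/2$. This proves the claim.

By (3) and Birkhoff's theorem, $n^{-1}\log r_n\to\int\varphi\,d\nu<0$ almost surely. Hence $\log r_{n_{k+1}}/\log r_{n_k}\to1$. So (15) and monotonicity in $r$ give
$$\lim_{r\to0}\frac{\log\pi_*\tau(B(x,r))}{\log r}=\lim_{n\to\infty}\frac{\log\tau[\omega|n]}{\log r_n}$$
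for any probability measure $\tau$ on $\Sigma$ for which the right-hand limit exists.

For $\tau=\mathbb P_p$, that limit is $A(\nu)$ for $\nu$-almost every $\omega$, by Birkhoff's theorem. Since $\mu_p(B(x,r))=\operatorname{osc}(T_p,B(x,r))$, we get $\operatorname{Hol}(T_p,x)=A(\nu)$. So $x\in E_{A(\nu)}$ by B(1).

For $\tau=\nu$, the limit is $\delta(\nu)$ almost everywhere, by the Shannon–McMillan–Breiman theorem. Now apply (F4). ∎

Lemmas 5 and 6 show that $E_\alpha\ne\varnothing$ and $\dim_HE_\alpha\ge G(\alpha)$ for all $\alpha\in[\alpha_-,\alpha_+]$. This completes the proof of **B(2)**.

Finally, (4) and (11) give
$$\operatorname{osc}(C,B(x,r))\lesssim(1+|\log r|)^Nr^{\alpha_-}$$
uniformly in $x$. Since $C$ is constant near $\pm\infty$, it belongs to $\mathcal C^\alpha$ for every $0<\alpha<\alpha_-$. It belongs to no $\mathcal C^\alpha$ with $\alpha>\alpha_-$, because $E_{\alpha_-}\ne\varnothing$. This proves **B(4)** and completes the proof of Theorem B. ∎
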